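\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of stability for the inflow problem]{A short proof of the stability of a generic composite wave for the inflow problem of the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
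Huang, Kang, Lee and Oh proved that the superposition of a degenerate boundary layer, a rarefaction wave of arbitrary strength, a viscous contact wave and a viscous shock is time-asymptotically stable for the inflow problem of the one-dimensional Navier--Stokes--Fourier system. We give a much shorter proof. After a correction of the ansatz, the perturbation vanishes on the boundary and all wave interactions obey a single bound. The zeroth order estimates, including the weighted estimate for the contact wave, are then three instances of one identity. The argument also removes two hypotheses: the adiabatic exponent may be any $\gamma>1$, and the shock may start at any distance from the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal gas enters a half-line with a prescribed state $U_-=(v_-,u_-,\theta_-)$, where $u_->0$. In Lagrangian mass coordinates it occupies $\Omega_t:=(\sigma_-t,\infty)$, with $\sigma_-:=-u_-/v_-$. Its specific volume, velocity and temperature $U=(v,u,\theta)$ solve the Navier--Stokes--Fourier (NSF) system
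\begin{equation}\label{NSF}
\begin{cases}
v_t-u_x=0,\qquad t>0,\quad x\in\Omega_t,\\
u_t+p_x=\big(\mu\frac{u_x}{v}\big)_x,\\
c_v\theta_t+pu_x=\big(\kappa\frac{\theta_x}{v}\big)_x+\mu\frac{u_x^2}{v},\\
U(t,\sigma_-t)=U_-,\qquad U(0,x)=U_0(x)\to U_+\ \text{ as }x\to\infty.
\end{cases}
\end{equation}
Here $p=R\theta/v$, $c_v=R/(\gamma-1)$, and $R,\mu,\kappa>0$, $\gamma>1$ are constants. The entropy is $s=R\ln v+c_v\ln\theta$, and the first characteristic speed is $\lambda_1=-\sqrt{\gamma p/v}$. We abbreviate the three equations as
\[
\cN[U]:=U_t+A(U)U_x-\cV[U]=0,\qquad
\cV[U]:=(B(U)U_x)_x+\Big(0,0,\frac{\mu u_x^2}{c_vv}\Big),
\]
where $A(U)U_x=(-u_x,p_x,pu_x/c_v)$ and $B(U)=\operatorname{diag}(0,\mu/v,\kappa/(c_vv))$. Throughout,
\[
\tau:=1+t,\qquad \xi:=x-\sigma_-t .
\]
Derivatives are taken in the variables $(t,x)$. Function spaces on $\Omega_t$ are identified with spaces on $\R_+$ through $\xi$. The asymptotic pattern we study is made of four waves.

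\smallskip\noindent
$\bullet$ {\bf Boundary layer solution:} Let $U_*\in\Gamma_{trans}^+:=\{u=\sqrt{\gamma R\theta}\}$. The curve $BL(U_*)$ of \cite{QW09,WYY} consists of subsonic states $U_-$ with $u_-/v_-=u_*/v_*$, for each of which there is a solution $U^{BL}(\xi)$ of $\cN[U]=0$ with $U^{BL}(0)=U_-$ and $U^{BL}(\infty)=U_*$. Note that $\sigma_-=\lambda_1(U_*)$.

\smallskip\noindent
$\bullet$ {\bf 1-rarefaction wave and its approximation:} The curve $R_1(U_*)$ starts at $U_*$ and is given by $v>v_*$, $ds=0$, $du=-\lambda_1dv$. Its states are supersonic. Let $\mathcal U(w)$ be its point with $\lambda_1=w$. For $U_m\in R_1(U_*)$ put $\lambda:=-\lambda_1(U_m)$, so that $\sigma_-<-\lambda<0$. The inviscid rarefaction wave is
\[
U^r(t,x):=\mathcal U(w^r(x/t)),\qquad w^r(z):=\min\{\max\{z,\sigma_-\},-\lambda\}.
\]
Fix $q\ge8$, and let $0<\e_r<1$. As in \cite{HMS2003,HKLO}, let $w$ solve $w_t+ww_x=0$ with data
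\[
w_0(x)=\sigma_-+C_q(|\sigma_-|-\lambda)\int_0^{\e_r\max\{x,0\}}z^qe^{-z}\,dz,\qquad C_q^{-1}=\int_0^\infty z^qe^{-z}\,dz .
\]
Then $U^R(t,x):=\mathcal U(w(\tau,x))$ solves the Euler system $U_t+A(U)U_x=0$.

\smallskip\noindent
$\bullet$ {\bf Viscous contact wave:} Let $U^*\in CD(U_m):=\{u=u_m,\ p=p_m\}$. Let $\Theta=\Theta(x/\sqrt\tau)$ be the self-similar solution of
\[
\Theta_t=\frac{(\gamma-1)\kappa p_m}{\gamma R^2}\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad \Theta(-\infty)=\theta_m,\quad\Theta(+\infty)=\theta^*,
\]
and set $U^C:=\big(\frac{R\Theta}{p_m},\ u_m+\frac{(\gamma-1)\kappa\Theta_x}{\gamma R\Theta},\ \Theta\big)$.

\smallskip\noindent
$\bullet$ {\bf Viscous 3-shock wave:} We write $U_+\in S_3(U^*)$ if $U^*$ and $U_+$ are the left and right states of a Lax 3-shock. Its speed is $\sigma>0$ and its strength is $\delta_S:=u^*-u_+>0$. The traveling wave solution of $\cN[U]=0$ joining these states is $U^S(x-\sigma t)$, normalized by $u^S(0)=(u^*+u_+)/2$.

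\smallskip
Given $\beta\ge0$ and a shift $X(t)$, the composite wave is
\begin{equation}\label{Ubar}
\Ub:=U^{BL}(\xi)+U^R(t,x)+U^C(t,x)+U^S(x-\sigma t-X(t)-\beta)-U_*-U_m-U^* .
\end{equation}

\subsection{Main Result}

\begin{theo}\label{thm}
Let $\gamma>1$, $U_*\in\Gamma_{trans}^+$ and $U_m\in R_1(U_*)$. There is $\e_0>0$ such that the following holds whenever $0<\e_r\le\e_0$, $0<\delta_0\le\e_r^2$ and $\beta\ge0$.

Let $U_-\in BL(U_*)$, $U^*\in CD(U_m)$ and $U_+\in S_3(U^*)$ satisfy
\[
|U_--U_*|+|U_m-U^*|+|U^*-U_+|<\delta_0 .
\]
Let $U_0$ satisfy $U_0(0)=U_-$ and
\begin{equation}\label{data}
\begin{aligned}
&\|U_0-U^*-(U^R(0,\cdot)-U_m)\|_{L^2(0,\beta)}+\|U_0-U_+-(U^R(0,\cdot)-U_m)\|_{L^2(\beta,\infty)}\\
&\qquad+\|(U_0-U^R(0,\cdot))_x\|_{L^2(\R_+)}<\e_0 .
\end{aligned}
\end{equation}
Then \eqref{NSF} has a global solution $U$, and there is a Lipschitz function $X$ such that
\begin{equation}\label{reg}
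U-\Ub\in C([0,\infty);H^1(\Omega_t)),\qquad (u-\bar u)_{xx},\ (\theta-\bar\theta)_{xx}\in L^2(0,\infty;L^2(\Omega_t)).
\end{equation}
Moreover, if $\Ub^{\,r}$ denotes \eqref{Ubar} with $U^r$ in place of $U^R$, then
\begin{equation}\label{conv}
\sup_{x\in\Omega_t}|U-\Ub^{\,r}|(t,x)\to0\quad\text{and}\quad\dot X(t)\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{theo}

\begin{rem}
(1) Theorem 1.1 of \cite{HKLO} is this statement for $1<\gamma\le2$, for one small $\e_r$, and for one large $\beta$ depending on $\delta_S$. To recover it, take for instance $\e_r=\e_0$ and $\delta_0=\e_0^2$. The relation $\e_r=\delta_0^{1/4}$ used there is also admissible. The rarefaction may be arbitrarily strong, and $\e_0$ does not shrink with the strengths of the other waves.

(2) The condition $U_0(0)=U_-$ is implicit in \cite{HKLO}, since \eqref{reg} and the boundary condition force it. If the shock is absent, take $X=0$ and omit all shock terms below.

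(3) Apart from standard analysis, we quote only published properties of three wave profiles: Lemma~\ref{lem:BL}, the bound \eqref{Theta} and Lemma~\ref{lem:S}(1). No estimate from \cite{HKLO} and no earlier stability theorem is used.
\end{rem}

\subsection{Previous Results}
Matsumura \cite{Mat} classified the asymptotic patterns of the barotropic inflow problem. Boundary layers and rarefactions were shown to be stable in \cite{MN01}, and boundary layers with shocks in \cite{HMS03}. Han, Kang, Kim, Kim and Oh \cite{HKKKO} combined all three waves. For the NSF system, patterns without shocks were treated in \cite{HLS,QW09,QW11}. On the whole line, Huang, Li and Matsumura \cite{HLM} introduced the heat kernel estimate which allows a contact wave to be superposed with rarefactions.

The method of $a$-contraction with shifts of Kang and Vasseur \cite{KV} made it possible to include a shock. It was used for this purpose by Kang, Vasseur and Wang \cite{KVW23,KVW}. Meng \cite{Meng} extended it to general systems with positive definite viscosity, and Kwon, Meng and Vasseur \cite{KMV} gave a streamlined account for one shock. The closest work is that of Huang, Kang, Lee and Oh \cite{HKLO}, to whom the stability theorem is due. We know of no other proof of it.

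\subsection{Idea of Proof}
We keep the framework of \cite{KVW,HKLO}: a weighted relative entropy, a shift, and the Poincar\'e inequality of \cite{KV}. Four changes account for the gain in length.

First, we subtract the boundary mismatch of $\Ub$, multiplied by $e^{-\xi}$, from the ansatz. The perturbation then vanishes at $\xi=0$, and only one boundary term is left in the whole proof. Hardy's inequality absorbs the errors due to the degenerate layer, in the spirit of \cite{KNZ}.

Second, the residual of the ansatz is estimated once, in $L^1\cap L^\infty$, by a power of $\min\{\e_r,\tau^{-1}\}$. The tail of the shock has size $\delta_Se^{-c\delta_St}\le C\min\{\delta_S,\tau^{-1}\}$ and so obeys the same bound. This is why $\beta$ need not be large.

Third, one identity (Lemma~\ref{lem:id}) gives the evolution of any weighted quantity that vanishes to second order in the perturbation. We apply it to the relative entropy, to $(s-\tilde s)^2$ and to $(u-\tilde u)(p-\tilde p)$, where tildes refer to the corrected ansatz. The last two choices give the contact wave estimate. The idea of that estimate is from \cite{HLM}, where, as in \cite{KVW,HKLO}, a linearization of the entropy is used and its cubic errors need a long separate treatment. The exact entropy is constant along the Lagrangian Euler flow, so those errors do not arise.

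Fourth, we apply the Poincar\'e inequality only to the right of a point that the rarefaction never reaches. The diffusion coefficients are almost constant there, and this removes the condition $\gamma\le2$. Following \cite{Meng,KMV}, we use a weight of oscillation $K\delta_S$ with $K$ a large constant, and we project the dissipation onto the direction of the shock. The shift is just an average of the velocity perturbation.

\subsection{Organization of the Paper}
Section~\ref{sec:pre} collects facts about the four waves. Section~\ref{sec:apr} states the a priori estimate and deduces Theorem~\ref{thm} from it. Section~\ref{sec:int} bounds the residual of the ansatz. Sections~\ref{sec:L2} and~\ref{sec:H1} contain the energy estimates.

\section{Preliminaries}\label{sec:pre}

The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $U_*,U_m,\gamma,R,\mu,\kappa$ and $q$. We always assume that $\delta_0\le\e_r^2$ and that $\e_r$ is small, and we set
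\[
\omega(t):=\min\{\e_r,\tau^{-1}\}.
\]

\subsection{Boundary Layer Solution}
\begin{lem}[\cite{QW09}; see {\cite[Lemma 2.1]{QW11}}]\label{lem:BL}
Let $\delta_B:=|U_--U_*|<\delta_0$. Then $u^{BL}_x\ge0$, and
\[
|\partial_x^n(U^{BL}-U_*)|\le C\delta_B^{n+1}(1+\delta_B\xi)^{-n-1}\qquad(\xi\ge0,\ n=0,1,2).
\]
\end{lem}

\subsection{Approximate Rarefaction Wave}
From now on $w$ is evaluated at $(\tau,x)$.

\begin{lem}\label{lem:R}
We have $u^R_x\ge0$ and $\sup_x|U^R-U^r|\to0$ as $t\to\infty$. Moreover,
\begin{gather*}
0\le w_x\le C\omega,\qquad \|w_{xx}\|_{L^1(\R)}\le C\omega,\qquad |w_{xx}|\le C\omega^{7/8},\\
w_x+|w_{xx}|\le C\e_re^{-\e_r(x+\lambda t)/2},\qquad 0\le w-\sigma_-\le C(1+\xi)\omega\quad(\xi\ge0).
\end{gather*}
\end{lem}

\begin{proof}
We have $w=w_0(x_0)$, where $x=x_0+\tau w_0(x_0)$. Hence
\[
w_x=\frac{w_0'}{1+\tau w_0'},\qquad w_{xx}=\frac{w_0''}{(1+\tau w_0')^3}.
\]
Since $0\le w_0'\le C\e_r$, we get $0\le w_x\le C\omega$, and so $u^R_x\ge0$. Like $w_0'$, the function $w_x$ first increases and then decreases, so $\|w_{xx}\|_{L^1}=2\max w_x$. Since $q\ge8$, we have $|w_0''|\le C(w_0')^{7/8}$, and so $|w_{xx}|\le Cw_x^{7/8}$. The exponential bound follows from $x_0\ge x+\lambda t$. The last bound holds because $w=\sigma_-$ at $\xi=\sigma_-$. Finally, the cases $x_0\le0$, $0\le x_0\le\sqrt\tau$ and $x_0\ge\sqrt\tau$ give
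\[
|w-w^r(x/\tau)|\le\tau^{-1/2}+|w_0(\sqrt\tau)+\lambda|,
\]
while $|w^r(x/\tau)-w^r(x/t)|\le C/t$.
\end{proof}

\subsection{Viscous Contact Wave}
Let $\delta_C:=|U^*-U_m|$. By \cite{HXY} (see also \cite[Lemma 2.2]{KVW}), there is $c_0>0$ such that
\begin{equation}\label{Theta}
|\partial_x^n\Theta|\le C\delta_C\tau^{-n/2}g\quad(n=1,2,3),\qquad g(t,x):=e^{-c_0x^2/\tau}.
\end{equation}
Substitution gives $\cN[U^C]=\big(0,\ u^C_t-(\mu u^C_x/v^C)_x,\ -\mu(u_x^C)^2/(c_vv^C)\big)$. Therefore
\begin{equation}\label{C}
\tau^{1/2}|U^C_x|+\tau\big(|u^C_x|+|U^C_{xx}|+|U^C_t|\big)+\tau^{3/2}|\cN[U^C]|\le C\delta_Cg .
\end{equation}

\subsection{Viscous Shock Wave}
Define
\[
\br=(r_1,r_2,r_3):=\Big(-\frac1\lambda,\ 1,\ \frac{(\gamma-1)\theta_m}{\lambda v_m}\Big),\qquad
\nu:=\frac{\mu}{v_m}+\frac{\kappa r_3^2}{v_m\theta_m},\qquad
\Lambda:=\frac{\gamma+1}{2v_m}.
\]

\begin{lem}\label{lem:S}
{\rm(1)} {\rm(\cite[Lemma 2.3]{KVW})} The profile $U^S$ exists, $(u^S)'<0$, $|\sigma-\lambda|\le C\delta_0$, and
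\[
|(U^S)'-(u^S)'\br|\le C\delta_0|(u^S)'|,\qquad |(U^S)''|\le C\delta_S|(u^S)'| .
\]
{\rm(2)} The function $y:=(u^*-u^S)/\delta_S$ satisfies
\begin{equation}\label{logistic}
\nu y'=(1+O(\delta_0))\Lambda\delta_S\,y(1-y).
\end{equation}
In particular, $y(z)\le e^{c\delta_Sz}$ and $1-y(z)\le e^{-c\delta_Sz}$ for all $z\in\R$.
\end{lem}

In \cite{KVW} one end state is fixed and the direction $\br$ is computed at $U^*=U_m+O(\delta_0)$. The constants are uniform near $U_m$, because the symmetries $U\mapsto(\alpha v,\varrho u+u_0,\varrho^2\theta)(\varrho^2t/\alpha,\varrho x)$ of the equations act transitively on the states.

\begin{proof}[Proof of {\rm(2)}]
Drop the superscript $S$ and let $\varphi=v-v^*$. One integration of the conservation laws gives the classical profile equations (see \cite{Gil}): $u-u^*=-\sigma\varphi$ and
\[
\mu u'=\sigma^2v\varphi+R(\theta-\theta^*)-p^*\varphi,\qquad
\frac{\kappa\theta'}{\sigma v}=\frac{\sigma^2\varphi^2}2-c_v(\theta-\theta^*)-p^*\varphi .
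\]
Add $\gamma-1$ times the second equation to the first. The right side becomes a quadratic polynomial in $\varphi$, with leading coefficient $\frac{\gamma+1}2\sigma^2$, which vanishes at both end states. Thus
\[
\mu u'+\frac{(\gamma-1)\kappa}{\sigma v}\theta'=-\frac{\gamma+1}2\delta_S^2\,y(1-y).
\]
By (1), the left side equals $-(1+O(\delta_0))v_m\nu\delta_Sy'$. This proves \eqref{logistic}. The exponential bounds follow since $y(0)=1/2$.
\end{proof}

\subsection{Poincar\'e-type Inequality}
Write $\av f:=\int_0^1f\,dy$ and $\Var f:=\av{f^2}-\av f^2$. The inequality of \cite{KV} follows from the Cauchy--Schwarz inequality and Fubini's theorem:
\begin{equation}\label{Poin}
\begin{aligned}
\Var f&=\iint_{y_1<y_2}\Big(\int_{y_1}^{y_2}f'\Big)^2dy_1dy_2\\
&\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}|f'|^2\,dy\,dy_1dy_2=\frac12\int_0^1y(1-y)|f'|^2\,dy .
\end{aligned}
\end{equation}

\section{A Priori Estimates and Proof of Main Theorem}\label{sec:apr}

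Integrals without limits are over $\Omega_t$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega_t)$ and $L^\infty(\Omega_t)$.

\subsection{Local Existence}
\begin{proposition}\label{prop:loc}
Suppose that $U_0-U_+\in H^1(\R_+)$, $U_0(0)=U_-$ and $\inf v_0,\inf\theta_0>0$. Then \eqref{NSF} has a unique solution on some interval $[0,T]$ with $v,\theta$ bounded away from zero and
\[
U-U_+\in C([0,T];H^1),\qquad u_{xx},\ \theta_{xx},\ U_t\in L^2(0,T;L^2).
\]
The time $T$ depends on $U_0$ only through an upper bound for $\|U_0-U_+\|_{H^1}$ and lower bounds for the two infima.
\end{proposition}

\begin{proof}
We recall the classical iteration (cf.\ \cite{Sol}). Let $\mathcal X=C([0,T];H^1)\cap L^2(0,T;H^2)$ with $T\le1$. Given $(\hat u,\hat\theta)$ in a ball of $(u_+,\theta_+)+\mathcal X$, extend $v_0$ by $v_-$ to $x<0$ and put
\begin{equation}\label{vformula}
v(t,x)=v_0(x)+\int_{\max\{0,x/\sigma_-\}}^t\hat u_x(t',x)\,dt' .
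\end{equation}
Since $\|\hat u_x\|_\infty^2\le2\|\hat u_x\|\|\hat u_{xx}\|$, the integral has $H^1$ norm at most $CT^{1/4}\|\hat u-u_+\|_{\mathcal X}$. Next solve the linear Dirichlet problems $u_t-\frac\mu vu_{xx}=f_2$ and $c_v\theta_t-\frac\kappa v\theta_{xx}=f_3$, where $f_2,f_3$ are the remaining terms of \eqref{NSF} evaluated at $(v,\hat u,\hat\theta)$. Testing with the unknowns and their second derivatives gives the linear estimate in $\mathcal X$, with a constant depending only on the upper and lower bounds of $v$. On the ball, the same interpolation shows that $(f_2,f_3)\in L^2(0,T;L^2)$ has size $O(T^{1/4})$, and that both $(f_2,f_3)$ and $1/v\in L^\infty$ depend on $(\hat u,\hat\theta)$ with Lipschitz constant $O(T^{1/4})$. So $(\hat u,\hat\theta)\mapsto(u,\theta)$ is a contraction of a large ball when $T$ is small. The bounds on $\theta_t$ and $\theta_x$ keep $\theta$ positive for a short time.
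\end{proof}

\subsection{Construction of the Shift and the Weight Function}
From now on $U^S$ and $y$ are evaluated at $x-\sigma t-X(t)-\beta$. Define the corrected ansatz and the perturbation by
\begin{gather*}
b(t):=\Ub(t,\sigma_-t)-U_-,\qquad \Ut=(\tilde v,\tilde u,\tilde\theta):=\Ub-b(t)e^{-\xi},\\
W=(\phi,\psi,\chi):=U-\Ut,\qquad Z:=(\psi,\chi).
\end{gather*}
Then $W=0$ at $\xi=0$. The shift and the weight are
\begin{equation}\label{shift}
\dot X=\frac{2\Lambda}{\delta_S}\int|u^S_x|\,\psi\,dx,\quad X(0)=0,\qquad\qquad a:=1+K\delta_Sy,
\end{equation}
where the constant $K$ is fixed in Lemma~\ref{lem:coer}. For a given solution $U$, the right side of the equation for $X$ is bounded, continuous in $t$ and Lipschitz in $X$. Hence $X$ is well defined and $C^1$ as long as $U$ exists.

\subsection{A Priori Estimates}
Set
\[
D_S:=\int|u^S_x||W|^2dx,\qquad D_C:=\frac1\tau\int g|W|^2dx,\qquad
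\cD:=\|W_x\|^2+\|Z_{xx}\|^2+D_S+D_C .
\]
Since $\int_\R|u^S_x|\,dx=\delta_S$, we have
\begin{equation}\label{Xdot}
|\dot X|\le C\|W\|_\infty,\qquad \delta_S|\dot X|^2+|\dot X|\int|u^S_x||W|\,dx\le CD_S .
\end{equation}

\begin{proposition}\label{prop:ap}
There are $\e\in(0,1)$ and $C_0>0$ with the following property. Let $\e_r\le\e$, $\delta_0\le\e_r^2$ and $\beta\ge0$, and let the states be as in Theorem~\ref{thm}. Suppose that a solution on $[0,T]$, in the class of Proposition~\ref{prop:loc}, satisfies
\begin{equation}\label{apriori}
\sup_{[0,T]}\|W\|_{H^1}\le\e .
\end{equation}
Then $|b|\le C_0\omega$ on $[0,T]$, and
\begin{equation}\label{main}
\sup_{[0,T]}\|W\|_{H^1}^2+\int_0^T\big(\cD+\|W_t\|^2\big)dt\le C_0\big(\|W(0)\|_{H^1}^2+\e_r^{1/6}\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm}}
By Section~\ref{sec:pre}, the functions
\[
U^{BL}-U_*,\qquad U^C(0,\cdot)-U^*,\qquad U^S(\cdot-\beta)-U^*\one_{x<\beta}-U_+\one_{x>\beta}
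\]
and the $x$-derivatives of these three waves are $O(\delta_0^{1/2})$ in $L^2(\R_+)$. Also $|b(0)|\le C\e_r$. So \eqref{data} gives $\|W(0)\|_{H^1}\le C\e_0$. Choose $\e_0\le\e$ so small that this quantity is at most $\e/2$ and the right side of \eqref{main} is at most $\e^2/4$.

As long as \eqref{apriori} holds, it then holds with $\e/2$ in place of $\e$. Under \eqref{apriori}, $v$ and $\theta$ stay away from zero and $\|U-U_+\|_{H^1}$ is bounded on bounded time intervals. By Proposition~\ref{prop:loc} and the continuity of $\|W(t)\|_{H^1}$, the solution is global and \eqref{main} holds with $T=\infty$. Since $U-\Ub=W-be^{-\xi}$ and $|b|\le C_0/\tau$, we obtain \eqref{reg}. By \eqref{Xdot}, $X$ is Lipschitz.

The function $\|W_t+\sigma_-W_x\|$ belongs to $L^2(0,\infty)$. Thus $W$, as a function of $\xi$, is uniformly continuous in time with values in $L^2$. It is bounded in $H^1$, so $\|W(t)\|_\infty$ is uniformly continuous too. As $\|W\|_\infty^4\le4\|W\|^2\|W_x\|^2$ is integrable in time, $\|W(t)\|_\infty\to0$. Together with $b\to0$, Lemma~\ref{lem:R} and \eqref{Xdot}, this proves \eqref{conv}. \qed

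\subsection{Notations}
The rest of the paper proves Proposition~\ref{prop:ap}. We assume its hypotheses, with $\e$ small and to be fixed at the end. The constants $c,C$ do not depend on $\e$. The states $U$ and $\Ut$ lie in a fixed compact subset of $\{v,\theta>0\}$. All errors will be bounded by a multiple of
\[
\cR:=\e\cD+\e^{-1}\omega^{7/6}+\tau^{-3/2}\|W\|^2 .
\]
Since $\e\cD\le\cR$,
\begin{equation}\label{rule}
\|f\|^2\le C\e\cR\quad\Longrightarrow\quad\|f\|\,\cD^{1/2}\le C\cR .
\end{equation}
We write $\|f\|_*:=\|f\|_{L^1(\R)}+\|f\|_{L^\infty(\R)}$. Functions defined on $\Omega_t$ are extended by zero.

\section{Wave Interaction Estimates}\label{sec:int}

The points
\[
x_3:=-\lambda t/2,\qquad x_4:=\lambda t/2+\e_r^{-2}
\]
separate the contact wave and the shock, respectively, from the slower waves.

\begin{lem}\label{lem:F}
We have $\cN[\Ut]=F-\dot XU^S_x$, where $F=(F_1,F_2,F_3)$ satisfies
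\[
\|F\|_*\le C\omega^{7/8},\qquad\partial_xF_1=-F_1 .
\]
Moreover,
\begin{equation}\label{loc}
|b|+|\dot b|\le C\omega,\qquad\int_{-\infty}^{x_4}|u^S_x|\,dx\le C\omega,\qquad|\Ut-U_m|\le C\e\quad\text{for }x\ge x_4 .
\end{equation}
\end{lem}

\begin{proof}
Denote $U^{BL},U^R,U^C,U^S$ by $U_1,\dots,U_4$, and put
\[
d_1=\frac{\delta_B^2\one_{\xi>0}}{(1+\delta_B\xi)^2},\qquad d_2=w_x+|w_{xx}|,\qquad d_3=\delta_C\tau^{-1/2}g,\qquad d_4=|u^S_x| .
\]
By Section~\ref{sec:pre}, $|\partial_tU_i|+|\partial_xU_i|+|\partial_x^2U_i|\le Cd_i$. Also $\|d_2\|_*\le C$, and $\|d_i\|_*\le C\delta_0$ for $i\ne2$.

\smallskip\noindent
\emph{Step 1: tails.} For $j\in\{3,4\}$ and $i<j$ we claim that
\begin{equation}\label{tails}
\|d_j\one_{x\le x_j}\|_*\le C\omega,\qquad\|d_i\one_{x\ge x_j}\|_*\le\frac{C}{\e_r\tau}.
\end{equation}
The Gaussian $d_3$ has norm $O(\delta_Ce^{-ct})$ on $|x|\ge\lambda t/2$. By \eqref{Xdot}, $\sigma+\dot X\ge3\lambda/4$. So for $x\le x_4$ the argument of $U^S$ is at most $\e_r^{-2}-\lambda t/4$. As $\delta_S\e_r^{-2}\le1$, Lemma~\ref{lem:S} gives
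\[
\|d_4\one_{x\le x_4}\|_*\le C\delta_Se^{-c\delta_St}\le C\omega .
\]
For $x\ge x_3$ we have $\xi\ge x+\lambda t\ge\lambda t/2$. On this set $d_1\le C(1+\xi)^{-2}$ has norm $O(\tau^{-1})$, and $d_2$ has norm $O(e^{-c\e_rt})$ by Lemma~\ref{lem:R}. This proves \eqref{tails}.

Now $b=\sum_{j\ge2}\big(U_j(t,\sigma_-t)-U_j(t,-\infty)\big)$ and $\sigma_-t\le x_3$. Hence \eqref{tails} and Lemma~\ref{lem:R} give the first two bounds in \eqref{loc}. The third holds because $|U^R-U_m|\le Ce^{-1/(2\e_r)}$ for $x\ge x_4$, while the other waves and $b$ have amplitude $O(\e)$.

\smallskip\noindent
\emph{Step 2: interactions.} By \eqref{Ubar},
\[
\Ub-U_i=\sum_{j>i}\big(U_j-U_j(-\infty)\big)+\sum_{j<i}\big(U_j-U_j(+\infty)\big).
\]
The operator $\cN[U]-U_t$ is a sum of terms linear in $U_x$, linear in $U_{xx}$, or quadratic in $U_x$, with smooth coefficients depending on $U$. Therefore, on $\Omega_t$,
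\[
\Big|\cN[\Ub]-\sum_i\cN[U_i]\Big|\le C\sum_id_i\big(|\Ub-U_i|+|(\Ub-U_i)_x|\big)\le C\sum_{i<j}I_{ij},
\]
where
\[
I_{ij}:=\Big(d_i\int_{-\infty}^xd_j+d_j\int_x^\infty d_i\Big)\one_{\xi>0}.
\]
For $j\in\{3,4\}$ we split the line at $x_j$ and use \eqref{tails}:
\[
\|I_{ij}\|_*\le C\|d_i\|_*\|d_j\one_{x\le x_j}\|_*+C\|d_j\|_*\|d_i\one_{x\ge x_j}\|_*\le C\omega+\frac{C\delta_0}{\e_r\tau}\le C\omega .
\]
For $I_{12}$, Lemma~\ref{lem:R} gives $\int_{-\infty}^xd_2\le C\min\{1,(1+\xi)\omega\}$. So its first term is at most $C\omega^{7/8}(1+\xi)^{-9/8}$. Its second term is $O(d_2)=O(\omega^{7/8})$ pointwise, and by Fubini's theorem its integral does not exceed that of the first. Thus $\|I_{12}\|_*\le C\omega^{7/8}$.

\smallskip\noindent
\emph{Step 3: the remaining terms.} We have $\cN[U_1]=0$ and $\cN[U_4]=-\dot XU^S_x$. By Lemma~\ref{lem:R} and \eqref{C},
\[
\|\cN[U_2]\|_*\le C\|w_x^2+|w_{xx}|\|_*\le C\omega^{7/8},\qquad\|\cN[U_3]\|_*\le C\delta_C/\tau\le C\omega .
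\]
Also $|\cN[\Ut]-\cN[\Ub]|\le C(|b|+|\dot b|)e^{-\xi}$. This proves the bound on $F$. Finally, the mass equation is linear and $U_1,U_2,U_3$ solve it exactly. So $F_1$ is $e^{-\xi}$ times a function of $t$.
\end{proof}

We shall use Hardy's inequality and interpolation in the form
\begin{equation}\label{Hardy}
\int\frac{|W|^2}{\xi^2}\,dx\le4\|W_x\|^2,\qquad\|W\|_\infty^4\le4\|W\|^2\|W_x\|^2\le4\e^2\cD .
\end{equation}

\begin{lem}\label{lem:k}
Let $k:=|\Ut_x|^2+|\Ut_{xx}|+|u^C_x|+|b|e^{-\xi}$. Then
\[
\omega^{7/8}\|W\|_\infty+\int\big(k|W|^2+|F||W|\big)dx\le C\e\cR .
\]
In particular, $\big\||\Ut_x||W|\big\|\,\cD^{1/2}\le C\cR$.
\end{lem}

\begin{proof}
By Young's inequality and \eqref{Hardy}, $\omega^{7/8}\|W\|_\infty\le\omega^{7/6}+\|W\|_\infty^4\le C\e\cR$. This also bounds $\int|F||W|$. By Section~\ref{sec:pre},
\[
k\le C\delta_0\big(\xi^{-2}+\tau^{-1}g+|u^S_x|\big)+C\big(w_x^2+|w_{xx}|+|b|e^{-\xi}\big).
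\]
The first group contributes at most $C\delta_0\cD\le C\e^2\cD$, by Hardy's inequality. The second has $L^1$ norm $O(\omega)$, so it contributes at most $C\omega\|W\|_\infty^2$. The last assertion follows from \eqref{rule}.
\end{proof}

\section{Zeroth Order Estimates}\label{sec:L2}

\subsection{Relative Entropy Estimates}
For a function $\Psi(U,\Ut)$ put
\[
\Psi^\sharp:=-\Psi_U\cdot A(U)U_x-\Psi_{\Ut}\cdot A(\Ut)\Ut_x .
\]
This is the time derivative that $\Psi$ would have if $U$ and $\Ut$ both solved the Euler system.

\begin{lem}\label{lem:id}
Let $\Psi(U,\Ut)$ be smooth, with $\Psi=O(|U-\Ut|^2)$. Let $m(t,x)$ be a $C^1$ weight with bounded derivatives such that $|m|\le C$ and $\|m_xW\|^2\le C\cD$. Then
\begin{align*}
\frac d{dt}\int m\Psi\,dx={}&\int\big(m_t\Psi+m\Psi^\sharp\big)dx-\int m\,\Psi_{UU}W_x\cdot B(U)W_x\,dx\\
&+\dot X\int m\,\Psi_U\cdot U^S_x\,dx+O\big(\|m_xW\|\|W_x\|+\cR\big).
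\end{align*}
\end{lem}

\begin{proof}
Since $\Psi$ vanishes to second order on the diagonal,
\[
\Psi_U=O(|W|),\qquad\Psi_U+\Psi_{\Ut}=O(|W|^2),\qquad(\Psi_U)_x=\Psi_{UU}W_x+O(|\Ut_x||W|).
\]
The equations $\cN[U]=0$ and $\cN[\Ut]=F-\dot XU^S_x$, and the bound $|\cV[\Ut]|\le Ck$, give
\[
\Psi_t=\Psi^\sharp+\Psi_U\cdot\big(\cV[U]-\cV[\Ut]+\dot XU^S_x\big)+O\big(|F||W|+(k+\e|u^S_x|)|W|^2\big).
\]
Moreover,
\begin{gather*}
\cV[U]-\cV[\Ut]=J_x+O\big(|W_x|^2+|\Ut_x||W_x|+k|W|\big),\\
J:=B(U)U_x-B(\Ut)\Ut_x=B(U)W_x+O(|\Ut_x||W|).
\end{gather*}
Multiply by $m$, integrate, and move the derivative from $J$ to $m\Psi_U$. There are no boundary terms, because $W=0$ at $\xi=0$. Apart from the terms in the statement, we obtain the integral of
\[
O\Big(|F||W|+(k+\e|u^S_x|)|W|^2+|W||W_x|^2+|\Ut_x||W|\big(|W_x|+|m_xW|\big)\Big).
\]
It is $O(\cR)$ by Lemma~\ref{lem:k} and $\|W\|_\infty\le C\e$.
\end{proof}

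Let $\tilde p,\tilde s$ be the pressure and entropy of $\Ut$, and let $\Phi(z)=z-1-\ln z\ge0$. Set
\[
P:=p-\tilde p,\qquad\zeta:=s-\tilde s,\qquad
\eta:=\frac{\psi^2}2+R\tilde\theta\,\Phi\Big(\frac v{\tilde v}\Big)+c_v\tilde\theta\,\Phi\Big(\frac\theta{\tilde\theta}\Big).
\]
Both $\eta$ and $\psi^2+P^2+\zeta^2$ are comparable to $|W|^2$. We apply Lemma~\ref{lem:id} to $\zeta^2$, $\psi P$ and $\eta$. Along the Euler flow,
\[
v_t=u_x,\qquad u_t=-p_x,\qquad c_v\theta_t=-pu_x,\qquad s_t=0,\qquad p_t=-\frac{\gamma p}vu_x .
\]
Hence
\begin{equation}\label{sharp1}
(\zeta^2)^\sharp=0,\qquad(\psi P)^\sharp=-PP_x-\frac{\gamma p}v\psi\psi_x+O(|\Ut_x||W|^2).
\end{equation}
Writing $\eta=\frac12\psi^2+c_v\chi+\tilde p\phi-\tilde\theta\zeta$, we also find
\begin{equation}\label{sharp2}
\eta^\sharp=-(\psi P)_x-\tilde u_xQ,\qquad
Q:=P+\frac{\gamma\tilde p}{\tilde v}\phi-\frac{\tilde p}{c_v}\zeta=\tilde p\Big[\Phi\Big(\frac p{\tilde p}\Big)+\gamma\Phi\Big(\frac v{\tilde v}\Big)\Big]\ge0 .
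\end{equation}

\subsection{Leading Order Estimates}
At $\Ut=U_m$, the leading Taylor terms of $P,\zeta,\eta,Q$ in $W$ are
\begin{gather*}
P_0=p_m\Big(\frac\chi{\theta_m}-\frac\phi{v_m}\Big),\qquad\zeta_0=\frac{R\phi}{v_m}+\frac{c_v\chi}{\theta_m},\\
\eta_0=\frac12\Big(\psi^2+\frac{P_0^2}{\lambda^2}+\frac{\theta_m\zeta_0^2}{\gamma c_v}\Big),\qquad Q_0=\frac{P_0^2}{2p_m}+\frac{\gamma p_m\phi^2}{2v_m^2}.
\end{gather*}
Define one quadratic form and two linear forms in $W$:
\begin{gather*}
N:=\lambda\eta_0-\psi P_0=\frac\lambda2\Big(\psi-\frac{P_0}\lambda\Big)^2+\frac{\lambda\theta_m}{2\gamma c_v}\zeta_0^2,\\
\ell:=\br\cdot\nabla_W\eta_0=\psi+\frac{P_0}\lambda,\qquad
f:=\frac1\nu\Big(\frac\mu{v_m}\psi+\frac{\kappa r_3}{v_m\theta_m}\chi\Big).
\end{gather*}
At $W=\br$ we have $\psi=f=1$, $P_0=\lambda$, $\zeta_0=0$, $\ell=2$ and $Q_0=\Lambda$.

\begin{lem}\label{lem:coer}
There are $K,c>0$ such that every $W\in L^2((0,1);\R^3)$ satisfies
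\[
\av{KN-Q_0}+2\Lambda\av\psi\av\ell+\tfrac32\Lambda\Var f\ge c\av{|W|^2}.
\]
\end{lem}

\begin{proof}
The form $N$ is nonnegative with kernel $\R\br$, and $f(\br)=1$. Hence $|W-f\br|^2\le CN$. By Young's inequality,
\[
Q_0\le\tfrac54\Lambda f^2+CN,\qquad\av\psi\av\ell\ge\av f^2-C\av N,
\]
with $C$ independent of $K$. So the left side in the lemma is at least $\frac14\Lambda\av{f^2}+(K-C)\av N$. Take $K$ large.
\end{proof}

\begin{lem}\label{lem:E0}
The functional $E_0:=\int a\eta\,dx$ satisfies $E_0'+c\big(\|Z_x\|^2+D_S\big)\le C\cR$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:id} with $\Psi=\eta$ and $m=a$. Here
\[
1\le a\le1+C\e,\qquad a_x=K|u^S_x|,\qquad a_t=-(\sigma+\dot X)a_x,\qquad\|a_xW\|^2\le C\e^2D_S .
\]
The viscous term is $-I$, where
\[
I:=\int a\Big(\frac\mu v\psi_x^2+\frac{\kappa\tilde\theta}{v\theta^2}\chi_x^2\Big)dx\ge c\|Z_x\|^2 .
\]
Since $u^{BL}_x,u^R_x\ge0$, we have $-\tilde u_x\le|u^S_x|+k$. By \eqref{sharp2} and Lemmas~\ref{lem:S} and~\ref{lem:k},
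\[
E_0'+I\le-\int|u^S_x|\Big\{K\big[(\sigma+\dot X)\eta-\psi P\big]-aQ+a\dot X\,\eta_U\cdot\big(\br+O(\delta_0)\big)\Big\}dx+C\cR .
\]
For $x\ge x_4$, \eqref{loc} shows that the expression in braces equals
\[
KN-Q_0+\dot X\ell+O\big(\e|W|^2+\e|\dot X||W|\big).
\]
By \eqref{Xdot}, the error contributes $O(\e D_S)$. For $x<x_4$ the expression is $O(\|W\|_\infty^2)$, and
\begin{equation}\label{left}
\|W\|_\infty^2\int_{-\infty}^{x_4}|u^S_x|\,dx\le C\omega\|W\|_\infty^2\le C\cR .
\end{equation}

Let $\widehat W(x):=W(t,\max\{x,x_4\})$ for $x\in\R$. We regard it as a function of $y\in(0,1)$, so that $|u^S_x|\,dx=\delta_S\,dy$. A hat on a form means that it is evaluated at $\widehat W$. By \eqref{left}, replacing $W$ by $\widehat W$ in the integrals above, in $D_S$, and in the formula \eqref{shift} for $\dot X$ changes the estimate by $O(\cR)$. Thus
\begin{equation}\label{E0a}
\begin{gathered}
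E_0'+I\le-\delta_S\big(\av{K\widehat N-\widehat Q_0}+2\Lambda\av{\widehat\psi}\av{\widehat\ell\,}\big)+C\cR,\\
D_S\le\delta_S\av{|\widehat W|^2}+C\cR .
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality gives $\nu f_x^2\le\frac\mu{v_m}\psi_x^2+\frac\kappa{v_m\theta_m}\chi_x^2$. Using \eqref{loc}, then \eqref{logistic}, and then \eqref{Poin}, we get
\begin{align*}
I\ge(1-C\e)\nu\int_{x_4}^\infty f_x^2\,dx&\ge(1-C\e)\Lambda\delta_S\int_0^1y(1-y)|\widehat f_y|^2\,dy\\
&\ge2(1-C\e)\Lambda\delta_S\Var\widehat f .
\end{align*}
Hence $\frac45I\ge\frac32\Lambda\delta_S\Var\widehat f$ for small $\e$. By \eqref{E0a} and Lemma~\ref{lem:coer}, $E_0'+\frac15I+cD_S\le C\cR$.
\end{proof}

\subsection{Estimate for the Contact Wave}
Let $h(t,x):=\tau^{-1}\int_{-\infty}^xg(t,x')\,dx'$. Direct computation gives
\begin{equation}\label{gh}
\begin{gathered}
g_t=\frac g{2\tau}+\frac{g_{xx}}{4c_0},\qquad h_x=\frac g\tau,\qquad g_x^2+h_x^2\le\frac{Cg}\tau,\\
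|h|\le C\tau^{-1/2},\qquad|h_t|\le C\tau^{-3/2}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:EC}
The functional $E_C:=-\int(g\zeta^2+h\psi P)\,dx$ satisfies
\[
E_C'+cD_C\le C\big(\|W_x\|^2+D_S+\cR\big).
\]
\end{lem}

\begin{proof}
Put $\mathcal E:=D_C^{1/2}\|W_x\|+\|W_x\|^2+D_S+\cR$. Apply Lemma~\ref{lem:id} with $(\Psi,m)=(\zeta^2,g)$ and with $(\Psi,m)=(\psi P,h)$. By \eqref{gh}, $\|m_xW\|^2\le CD_C$. The viscous terms are $O(\|W_x\|^2)$, the shift terms are $O(D_S)$ by \eqref{Xdot}, and $\int h_t\psi P\,dx=O(\cR)$. Since $(\zeta^2)^\sharp=0$,
\[
-E_C'=\int\big(g_t\zeta^2+h(\psi P)^\sharp\big)dx+O(\mathcal E).
\]
We integrate by parts, using \eqref{gh} and \eqref{sharp1}:
\begin{align*}
\int g_t\zeta^2\,dx&=\frac1{2\tau}\int g\zeta^2\,dx-\frac1{2c_0}\int g_x\zeta\zeta_x\,dx,\\
\int h(\psi P)^\sharp\,dx&=\frac1{2\tau}\int g\Big(P^2+\frac{\gamma p}v\psi^2\Big)dx+O\Big(\tau^{-1/2}\int\big(|\Ut_x|+|W_x|\big)|W|^2dx\Big).
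\end{align*}
The two main terms add up to at least $cD_C$. The others are $O(\mathcal E)$, for the following reasons. The term with $g_x$ is handled by $|\zeta_x|\le C(|W_x|+|\Ut_x||W|)$ and Lemma~\ref{lem:k}. The term with $\Ut_x$ is handled by Hardy's inequality and
\[
\tau^{-1/2}|\Ut_x|\le C\big(\xi^{-2}+\tau^{-3/2}+\delta_0\tau^{-1}g+|u^S_x|\big).
\]
The last term is at most
\[
\tau^{-1/2}\|W_x\|\|W\|\|W\|_\infty\le\|W_x\|^2+\|W\|_\infty^4+\tau^{-2}\|W\|^4\le C\mathcal E
\]
by \eqref{Hardy}. Thus $E_C'+cD_C\le C\mathcal E$, and Young's inequality absorbs $D_C^{1/2}\|W_x\|$.
\end{proof}

\section{Higher Order Estimates}\label{sec:H1}

Subtracting the equations for $U$ and $\Ut$ gives
\begin{equation}\label{Weq}
W_t+A(U)W_x-B(U)W_{xx}=H=(H_1,H_2,H_3),\qquad H_1=\dot Xv^S_x-F_1 .
\end{equation}
The quadratic gradient terms in \eqref{NSF} are $v_xu_x$, $v_x\theta_x$ and $u_x^2$. Therefore
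\[
|H|+|\partial_xH_1|\le C\big(k^{1/2}|W|+|\Ut_x||W_x|+|Z_x||W_x|+|F|+|\dot X||u^S_x|\big).
\]
We have $\|\Ut_x\|_\infty+\|W_x\|\le C\e$, $\|Z_x\|_\infty^2\le C\cD$ and $\|u^S_x\|^2\le C\delta_S^3$. So \eqref{Xdot} and Lemmas~\ref{lem:F} and~\ref{lem:k} give
\begin{equation}\label{Hbd}
\|H\|^2+\|\partial_xH_1\|^2\le C\e\cR .
\end{equation}
Note also that $W_t+\sigma_-W_x=0$ at $\xi=0$.

\begin{lem}\label{lem:E1}
For a small constant $\alpha>0$, the functional
\[
E_1:=\int\Big(\frac{\mu\phi_x^2}{2v}-\psi\phi_x\Big)dx+\alpha\|Z_x\|^2
\]
satisfies $E_1'+c\big(\|\phi_x\|^2+\|Z_{xx}\|^2\big)\le C\big(\|Z_x\|^2+\cR\big)$.
\end{lem}

\begin{proof}
By the Dirichlet condition, \eqref{Weq} and \eqref{Hbd},
\begin{equation}\label{Zx}
\frac12\frac d{dt}\|Z_x\|^2=-\int(Z_t+\sigma_-Z_x)\cdot Z_{xx}\,dx\le-c\|Z_{xx}\|^2+C\big(\|W_x\|^2+\cR\big).
\end{equation}
For $\phi_x$ we use the classical cancellation of Kanel' \cite{Kan}, and treat the boundary as in \cite{MN01}. The first two equations of \eqref{Weq} are
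\[
\phi_t=\psi_x+H_1,\qquad\psi_t=\frac\mu v\psi_{xx}+\frac pv\phi_x-\frac Rv\chi_x+H_2 .
\]
Since $\phi_t\in L^2(0,T;H^1)$, we can integrate the first equation in $t$ as in \eqref{vformula} and differentiate in $x$. This shows that $\phi_x$ is absolutely continuous in $t$ for almost every $x$, with boundary value $-(\psi_x+H_1)/\sigma_-$. Hence
\begin{align*}
\frac d{dt}\int\Big(\frac{\mu\phi_x^2}{2v}-\psi\phi_x\Big)dx
&=\int\Big(\frac\mu v\phi_x\phi_{tx}-\frac{\mu u_x}{2v^2}\phi_x^2-\psi_t\phi_x+\psi_x\phi_t\Big)dx+\frac{\mu|\sigma_-|}{2v_-}\phi_x^2\Big|_{\xi=0}\\
&\le\int\Big(-\frac pv\phi_x^2+\frac Rv\phi_x\chi_x+\psi_x^2\Big)dx+C\|\psi_x\|_\infty^2+C\cR\\
&\le-c\|\phi_x\|^2+C\big(\|Z_x\|^2+\|Z_x\|\|Z_{xx}\|+\cR\big).
\end{align*}
In the second line the terms containing $\psi_{xx}$ cancel. The terms containing $H$ are controlled by \eqref{Hbd} and \eqref{rule}, and $\int|u_x|\phi_x^2\,dx\le C\e\cD$. Add $2\alpha$ times \eqref{Zx}, with $\alpha$ small, and apply Young's inequality to $\|Z_x\|\|Z_{xx}\|$.
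\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
Let $E:=E_0+\alpha_1E_1+\alpha_2E_C$. Choose first $\alpha_1>0$ and then $\alpha_2>0$ small, both independent of $\e$. We have
\[
c\|W\|^2\le E_0\le C\|W\|^2,\qquad c\|W_x\|^2-C\|W\|^2\le E_1\le C\|W\|_{H^1}^2,\qquad|E_C|\le C\|W\|^2 .
\]
So $E$ is comparable to $\|W\|_{H^1}^2$. Lemmas~\ref{lem:E0}, \ref{lem:EC} and~\ref{lem:E1} give $E'+c\cD\le C\cR$. Now fix $\e$ so small that the term $C\e\cD$ is absorbed on the left:
\[
E'+c\cD\le C\tau^{-3/2}E+C\e^{-1}\omega^{7/6}.
\]
Since $\int_0^\infty\omega^{7/6}dt\le7\e_r^{1/6}$, Gronwall's inequality bounds $\sup E+\int_0^T(\cD+\cR)\,dt$ by a constant times $\|W(0)\|_{H^1}^2+\e_r^{1/6}$. By \eqref{Weq} and \eqref{Hbd}, $\|W_t\|^2\le C(\cD+\cR)$. This proves \eqref{main}. The bound on $b$ is contained in \eqref{loc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gil} D. Gilbarg, The existence and limit behavior of the one-dimensional shock layer, \emph{Amer. J. Math.} 73 (1951), 256--274.

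\bibitem{HKKKO} S. Han, M.-J. Kang, J. Kim, N. Kim and H. Oh, Convergence to superposition of boundary layer, rarefaction and shock for the inflow problem of the 1D Navier--Stokes equations, \emph{Comm. Math. Phys.} 407 (2026), Paper No. 79.

\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.

\bibitem{HLS} F. Huang, J. Li and X. Shi, Asymptotic behavior of solutions to the full compressible Navier--Stokes equations in the half space, \emph{Commun. Math. Sci.} 8 (2010), 639--654.

\bibitem{HMS2003} F. Huang, A. Matsumura and X. Shi, A gas-solid free boundary problem for a compressible viscous gas, \emph{SIAM J. Math. Anal.} 34 (2003), 1331--1355.

\bibitem{HMS03} F. Huang, A. Matsumura and X. Shi, Viscous shock wave and boundary layer solution to an inflow problem for compressible viscous gas, \emph{Comm. Math. Phys.} 239 (2003), 261--285.

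\bibitem{HXY} F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, \emph{Adv. Math.} 219 (2008), 1246--1297.

\bibitem{HKLO} X. Huang, M.-J. Kang, H. Lee and H. Oh, Long-time dynamics toward a generic composite wave for the inflow problem of the Navier--Stokes--Fourier system, arXiv:2608.23186 (2026).

\bibitem{Kan} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem{KV} M.-J. Kang and A. F. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021), 585--638.

\bibitem{KVW23} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations, \emph{Adv. Math.} 419 (2023), Paper No. 108963.

\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier--Stokes--Fourier equations, \emph{Arch. Ration. Mech. Anal.} 249 (2025), Paper No. 42.

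\bibitem{KNZ} S. Kawashima, S. Nishibata and P. Zhu, Asymptotic stability of the stationary solution to the compressible Navier--Stokes equations in the half space, \emph{Comm. Math. Phys.} 240 (2003), 483--500.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, $a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system, arXiv:2611.01258 (2026).

\bibitem{Mat} A. Matsumura, Inflow and outflow problems in the half space for a one-dimensional isentropic model system of compressible viscous gas, \emph{Methods Appl. Anal.} 8 (2001), 645--666.

\bibitem{MN01} A. Matsumura and K. Nishihara, Large-time behaviors of solutions to an inflow problem in the half space for a one-dimensional system of compressible viscous gas, \emph{Comm. Math. Phys.} 222 (2001), 449--474.

\bibitem{Meng} J. Meng, Time-asymptotic stability of composite weak planar waves for a general $n\times n$ multi-D viscous system, arXiv:2501.14188 (2025).

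\bibitem{QW09} X. Qin and Y. Wang, Stability of wave patterns to the inflow problem of full compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 41 (2009), 2057--2087.

\bibitem{QW11} X. Qin and Y. Wang, Large-time behavior of solutions to the inflow problem of full compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 43 (2011), 341--366.

\bibitem{Sol} V. A. Solonnikov, The solvability of the initial-boundary value problem for the equations of motion of a viscous compressible fluid, \emph{Zap. Nau\v cn. Sem. LOMI} 56 (1976), 128--142.

\bibitem{WYY} Y. Wang, Y. Yang and Q. Yu, Existence of large boundary layer solutions to inflow problem of 1D full compressible Navier--Stokes equations, \emph{Acta Math. Sci. Ser. B} 45 (2025), 2591--2606.

\end{thebibliography}

\end{document}
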